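\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{problem*}{Problem}
\numberwithin{equation}{section}
\newcommand{\UU}{\mathscr U}
\newcommand{\NN}{\mathscr N}

\begin{document}

\title{Extremally Disconnected Groups and $P$-Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reznichenko and Sipacheva derived a rapid ultrafilter from any countable nondiscrete extremally disconnected topological group and asked whether such a group also yields a $P$-point. We prove that it does. The same conclusion holds for every nondiscrete extremally disconnected group which is $\aleph_k$-narrow for some $k<\omega$ (for instance, Lindel\"of, or of cellularity less than $\aleph_\omega$), and for every one with linear topology and of size below the first measurable cardinal. Answering another of their questions, we construct under CH a countable nondiscrete extremally disconnected group whose filter of neighborhoods of zero is not rapid.
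\end{abstract}

\maketitle

\section*{Introduction and preliminaries}

The subject of this paper is a question of Reznichenko and Sipacheva \cite[Problem~4.8(b)]{RS}; we use the numbering of the arXiv version of their paper.

\begin{problem*}[Reznichenko and Sipacheva]
Suppose that there is a countable nondiscrete extremally disconnected topological group. Must there be a $P$-point?
\end{problem*}

The answer is positive, and countability can be weakened a great deal. We show that \emph{a $P$-point exists as soon as there is a nondiscrete extremally disconnected group which has a countable nonclosed subset, or is $\aleph_k$-narrow for some $k<\omega$, or has linear topology and is smaller than every measurable cardinal} (Theorem~\ref{main}). We have not been able to treat all groups smaller than every measurable cardinal; see Problem~\ref{open}.

A space is \emph{extremally disconnected} if its disjoint open subsets have disjoint closures. Arhangel'skii \cite{Arh} asked in 1967 whether ZFC provides a nondiscrete topological group with this property. Consistent examples were found by Sirota \cite{Sirota}, Louveau \cite{Louveau}, and Malykhin \cite{Mal}, and Sipacheva \cite{SipM} obtained one from a measurable cardinal. In the opposite direction, the main theorem of \cite{RS} says that a countable example yields a rapid ultrafilter.

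$P$-points had been extracted from extremally disconnected groups under additional assumptions. Protasov \cite{Prot} did this for maximal groups, and Zelenyuk \cite{Zel06} for groups with a countable nonclosed \emph{discrete} subset; see also \cite[Theorem~12.13]{Zel11} for countable groups which are not $\omega$-resolvable. The closest result is \cite[Corollary~2.9]{RS}. It attaches an ultrafilter on $\omega$ to a sequence of neighborhoods of the identity in a countable extremally disconnected group and says that this ultrafilter is a $P$-point if the neighborhood filter of the identity is not rapid. Our second result is that \emph{this ultrafilter is always a $P$-point} (Theorem~\ref{countable}).

Thus a countable example gives both a rapid ultrafilter and a $P$-point. It is consistent that there are no $P$-points (Shelah; see \cite{Wim}). In particular, there are none in the Silver model \cite{CG}, where rapid ultrafilters do exist and the theorem of \cite{RS} does not apply. Our third result shows a limit to what can be said about rapidity: \emph{under CH, neither the neighborhood filter of a countable nondiscrete extremally disconnected group nor the attached $P$-point need be rapid} (Theorem~\ref{example}).

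Section~1 introduces scales of neighborhoods and their ultrafilters. The main theorem is proved in Section~2, and its sharper form for countable groups in Section~3; these two sections are independent. Section~4 contains the example, and Section~5 the consequences and the remaining questions.

All topological groups are Hausdorff. A group is \emph{$\kappa$-narrow} if it is covered by at most $\kappa$ left translates of any given neighborhood of the identity. This is so if its cellularity or its Lindel\"of number is at most $\kappa$. A group topology is \emph{linear} if the open subgroups form a base at the identity. A group is \emph{Boolean} if it has exponent~2. We write such groups additively, regard them as vector spaces over the two-element field, and put $kW=W+\dots+W$ ($k$ summands). By Malykhin's theorem \cite{Mal}, every extremally disconnected group has an open Boolean subgroup.

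For an ultrafilter $\UU$ on $\omega$ and $f\colon\omega\to\omega$, let $f(\UU)=\{A:f^{-1}(A)\in\UU\}$. We call $f$ a \emph{witness} for $\UU$ if $f(\UU)$ is free and $f$ is not finite-to-one on any member of $\UU$. A free ultrafilter is a \emph{$P$-point} if it has no witness. If $f$ is a witness and $A\in\UU$, then
\[
A^f=\{n:A\cap f^{-1}(n)\text{ is infinite}\}
\]
belongs to $f(\UU)$, since $f$ is finite-to-one on $A\setminus f^{-1}(A^f)$. In particular, $A^f$ is infinite.

Intervals are intervals of integers. Convergence of subsets of a countable set means pointwise convergence of their characteristic functions.

\section{Scales}

In Sections 1--3, unless otherwise stated, $G$ is a nondiscrete extremally disconnected Boolean group and $\NN$ is its filter of neighborhoods of $0$. This filter has a base of clopen sets. All our contradictions will come from two disjoint open sets each of which meets every member of $\NN$.

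\begin{definition}
A \emph{scale} is a sequence $U=(U_n)_{n\in\omega}$ of clopen neighborhoods of $0$ such that $U_0=G$, $2U_{n+1}\subset U_n$, and $\bigcap_nU_n\notin\NN$. We put
\begin{align*}
\theta_U(x)&=\sup\{n:x\in U_n\}\in\omega\cup\{\infty\},\\
\UU(U)&=\{A\subset\omega:\theta_U^{-1}(A\cup\{\infty\})\in\NN\}.
\end{align*}
The \emph{density} $d(U)$ is the least infinite cardinal $\kappa$ for which there are $W\in\NN$ and $D\subset G$ such that $|D|\le\kappa$ and $W\subset D+U_n$ for all $n$.
\end{definition}

The sets $\theta_U^{-1}(A)$ and $\theta_U^{-1}(\omega\setminus A)$ are open and disjoint, so one of them misses a neighborhood of $0$. Hence $\UU(U)$ is a free ultrafilter. It contains $\theta_U(W)\cap\omega$ for every $W\in\NN$. Note also that
\begin{equation}\label{tri}
\theta_U(x+y)\ge\min\{\theta_U(x),\theta_U(y)\}-1.
\end{equation}

The existence of scales is essentially a theorem of Isbell \cite{Isb}.

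\begin{lemma}\label{exist}
If $G$ is $\aleph_k$-narrow for some $k<\omega$, or there is no measurable cardinal $\le|G|$, then $G$ has a scale.
\end{lemma}

\begin{proof}
Let $\mu\le|G|$ be the least size of a subfamily of $\NN$ whose intersection is not in $\NN$. If $\mu=\omega$, we obtain a scale by shrinking the members of such a family. Suppose that $\mu>\omega$. Intersections of fewer than $\mu$ open sets are open. Take clopen sets $O_\alpha\in\NN$, $\alpha<\mu$, with intersection $H\notin\NN$, and put $\rho(x)=\min\{\alpha:x\notin O_\alpha\}$ for $x\notin H$. The fibers of $\rho$ are open, so $\{A\subset\mu:H\cup\rho^{-1}(A)\in\NN\}$ is a $\mu$-complete free ultrafilter. Thus $\mu$ is measurable.

Now take any $k<\omega$ and $X\subset G$ with $|X|=\aleph_{k+1}<\mu$. There is a $V\in\NN$ such that $x+x'\notin2V$ for distinct $x,x'\in X$. Each translate of $V$ contains at most one point of $X$, so $G$ is not $\aleph_k$-narrow.
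\end{proof}

Whenever a scale $U$ is fixed, we write $\theta=\theta_U$ and $\UU=\UU(U)$, and we fix a set $R\in\UU$ of positive integers which are all congruent modulo~4. If $\theta(y)=m<\infty$ and $u\in U_{m+2}$, then $m-1\le\theta(y+u)\le m+1$ by \eqref{tri}. Consequently,
\begin{equation}\label{same}
\theta(y)=m\in R,\quad u\in U_{m+2},\quad\theta(y+u)\in R\cup\{\infty\}
\quad\Longrightarrow\quad\theta(y+u)=m.
\end{equation}

\begin{definition}
Let $U$ be a scale, and let $f\colon\omega\to\omega$ be such that $f(\UU)$ is free. A scale $V$ is \emph{adapted to $(U,f)$} if, for all $n\ge1$,
\[
V_n\subset U_n\quad\text{and}\quad\theta(V_n)\subset\{m\in R:f(m)\ge n\}\cup\{\infty\}.
\]
\end{definition}

Adapted scales exist, because $\{m\in R:f(m)\ge n\}\in\UU$ for each $n$. If the topology of $G$ is linear, the $V_n$ can be taken to be subgroups.

\begin{lemma}\label{escape}
Let $V$ be adapted to $(U,f)$, and let $j\in\omega$.
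\begin{enumerate}
\item[(i)] If $\theta(y)=m\in R$ and $f(m)=j$, then $y\notin V_{j+1}+U_{m+2}$.
\item[(ii)] For each finite $F\subset G$ there is an $s$ such that $y\notin F+V_{j+2}+U_{m+3}$ whenever $\theta(y)=m\in R$, $f(m)=j$, and $m>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $y+u\in V_{j+1}$ with $u\in U_{m+2}$, then $\theta(y+u)=m$ by \eqref{same}, and so $f(m)\ge j+1$.

(ii) As $F$ is finite, there is an $s$ such that every $d\in F\cap(V_{j+2}+U_s)$ belongs to $V_{j+2}+U_t$ for all $t$. Suppose that $m>s$ and $y\in d+V_{j+2}+U_{m+3}$ with $d\in F$. Since $y\in U_m$, we have $d\in V_{j+2}+U_{m-1}\subset V_{j+2}+U_s$. Hence $d\in V_{j+2}+U_{m+3}$ and $y\in V_{j+1}+U_{m+2}$, contrary to (i).
\end{proof}

\section{$P$-points from narrow groups}

We show that, in the absence of $P$-points, any scale of density less than $\aleph_\omega$ gives rise to a scale of larger density. Countable and uncountable densities need different arguments.

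\begin{statement}\label{sep}
Let $U$ be a scale, $g$ a witness for $\UU$, and $h$ a witness for $g(\UU)$. Put $f=h\circ g$, and let $V$ be adapted to $(U,f)$. Then $d(V)>\omega$.
\end{statement}

\begin{proof}
Assume the contrary. Then there are $W_0\in\NN$ and finite subgroups $D_0\subset D_1\subset\cdots$ such that $W_0\subset\bigcup_MD_M+V_n$ for every $n$. For $x\in G$ and nonempty $S\subset G$, put
\[
\nu(x,S)=\sup\{n:x\in S+V_n\}\in\omega\cup\{\infty\}.
\]
The inclusions $2V_{n+1}\subset V_n$ give, for $n\in\omega$,
\begin{equation}\label{pert}
\nu(x,S)\le n,\quad v\in V_{n+2}\quad\Longrightarrow\quad|\nu(x+v,S)-\nu(x,S)|\le1.
\end{equation}
We use the functions
\[
\lambda_t(x)=\nu(x,U_t)\quad(t\in\omega),\qquad
p_t(x)=\nu(x,D_{g(t)}+U_{t-1})\quad(t\in R).
\]
Note that $\lambda_t(x)$ is nonincreasing in $t$. Call $t\in R$ a \emph{jump} of $x$ if $\lambda_{t+2}(x)<\infty$ and $\lambda_{t-1}(x)\ge\lambda_{t+2}(x)+3$. If $\theta(x)<\infty$, call a jump $t$ \emph{relevant} if
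\[
f(\theta(x))<p_t(x)\le\theta(x).
\]
Consider the points $x$ which have a greatest relevant jump $t$. Put such a point in $E_0$ if $p_t(x)\le g(\theta(x))$, and in $E_1$ otherwise. We shall show that every $O\in\NN$ meets the interiors of both $E_0$ and $E_1$, which is impossible.

The required points will have the form $y_0+y+z$. The summand $y_0$ fixes the value of $\theta$, the summand $z$ creates the last relevant jump $t$, and $y$ controls the value of $p_t$.

Choose $W\in\NN$ with $W\subset W_0$ and $4W\subset O\cap\theta^{-1}(R\cup\{\infty\})$. Put
\[
A_n=\theta(W\cap V_n)\cap\omega\in\UU,\qquad J_n=(A_n^g)^h.
\]
Each $J_n$ is infinite and contained in $[n,\infty)$. For $j\in J_n$, there are infinitely many $M\in h^{-1}(j)$ for which $A_n\cap g^{-1}(M)$ is infinite.

\smallskip
\emph{Step 1: candidates for $z$.}
Fix $j\in J_0$. Let $z\in W$, $\theta(z)=m<\infty$, and $f(m)=j$. By Lemma~\ref{escape}(i), $\lambda_{m+2}(z)\le j$. The intervals $[t-1,t+2]$, $t\in R$, are disjoint, so the set
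\[
P(z)=\{p_t(z):t\in R,\ t>m,\ \lambda_{t-1}(z)>\lambda_{t+2}(z)\}\cap\omega
\]
has at most $j$ elements. The space $[\omega]^{\le j}$ is compact and metrizable. So, for each $M$ in the infinite set $A_0^g\cap h^{-1}(j)$, there is a sequence of points $z\in W$ with $g(\theta(z))=M$ along which $\theta(z)\to\infty$ and $P(z)$ converges to some $P_M\in[\omega]^{\le j}$. A subsequence of $(P_M)$ converges to a finite set. Let $B\in\omega$ be an upper bound of this set. Then:
\begin{itemize}
\item[$(*)$] For every $N$, there are arbitrarily large $M\in h^{-1}(j)$ for which one can find $z\in W$ with $\theta(z)$ finite and arbitrarily large, $g(\theta(z))=M$, and $P(z)\cap(B,N+1]=\varnothing$.
\end{itemize}

\emph{Step 2: the choice of the summands.}
Choose successively
\begin{itemize}
\item $T_0\in J_{j+6}$ with $T_0>B$, and then $l_0\in J_{T_0+3}$;
\item $T_1\in A_{j+6}^g\cap h^{-1}(T_0)$ with $T_1\ge l_0+2$, and then $l_1\in J_{T_1+3}$;
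\item $N\in A_{j+6}\cap g^{-1}(T_1)$ with $N\ge l_1+2$, and then $y_0\in W\cap V_{j+6}$ with $\theta(y_0)=N$.
\end{itemize}
Thus $j+6\le T_0<l_0<T_1<l_1<N$, $f(N)=T_0$, and $g(N)=T_1$. Take $M$ as in $(*)$ and so large that $y_0\in D_M+V_{N+3}$.

Fix $i\in\{0,1\}$. By Lemma~\ref{escape}(ii), there is a $y\in W\cap V_{T_i+3}$ such that $k=\theta(y)$ is finite, $k\ge N+4$, $f(k)=l_i$, and
\begin{equation}\label{ey}
y\notin D_M+y_0+V_{l_i+2}+U_{k+3}.
\end{equation}
Since $y_0,y\in W_0$, there is an $L$ with $y_0+y\in D_L+V_{N+3}$. Finally, by $(*)$ and Lemma~\ref{escape}(ii), there is a $z\in W$ such that $m=\theta(z)$ is finite, $m\ge k+5$, $g(m)=M$, $P(z)\cap(B,N+1]=\varnothing$, and
\begin{equation}\label{ez}
z\notin D_L+y_0+y+V_{j+2}+U_{m+3}.
\end{equation}

Let $w\in W\cap V_{N+4}$ be arbitrary, and put $a=y_0+y+w$ and $x=a+z\in4W$. It suffices to prove that $x\in E_i$. Since $y+z+w\in U_{N+2}$, we have $\theta(x)=N$ by \eqref{same}. Moreover, $a\in V_{j+4}$, so \eqref{pert} gives
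\begin{equation}\label{close}
|\lambda_t(x)-\lambda_t(z)|\le1\quad\text{for all }t\ge m+2.
\end{equation}

\emph{Step 3: $m$ is a relevant jump of $x$.}
As $z\in U_{m-1}$, we have $\lambda_{m-1}(x)\ge j+4$, whereas $\lambda_{m+2}(x)\le j+1$ by \eqref{close}. So $m$ is a jump. From $y_0+w\in D_M+V_{N+2}$ and $y\in V_{T_i+3}$ we obtain $p_m(x)\ge T_i+2$. If $p_m(x)\ge l_i+3$, then
\[
y\in D_M+y_0+(w+V_{l_i+3})+(z+U_{m-1})\subset D_M+y_0+V_{l_i+2}+U_{m-2},
\]
contrary to \eqref{ey}. Hence $T_i<p_m(x)\le l_i+2$. Thus $m$ is relevant, and $p_m(x)\le g(N)=T_1$ exactly when $i=0$.

\smallskip
\emph{Step 4: no jump $t>m$ of $x$ is relevant.}
Note that $t-1\ge m+3$. First suppose that $g(t)\le L$. If $p_t(x)\ge j+3$, then
\[
z\in D_L+y_0+y+(w+V_{j+3})+U_{t-1},
\]
contrary to \eqref{ez}. So $p_t(x)\le j+2<T_0$, and $t$ is not relevant.

Now suppose that $g(t)>L$. Then $a=d+v$ with $d\in D_{g(t)}$ and $v\in V_{N+2}$. Since $D_{g(t)}$ is a subgroup, $p_t(z)=p_t(x+v)$. If $T_0<p_t(x)\le N$, then \eqref{pert} gives $B<T_0\le p_t(z)\le N+1$. On the other hand, $\lambda_{t-1}(z)>\lambda_{t+2}(z)$ by \eqref{close}, because $t$ is a jump of $x$. Therefore $p_t(z)\in P(z)\cap(B,N+1]$, which contradicts the choice of $z$.

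Steps 3 and 4 show that $x\in E_i$.
\end{proof}

For uncountable densities we use a theorem of Shelah and Moore, of which Rinot and Todorcevic \cite{RT} gave a uniform proof: \emph{if $\kappa$ is the successor of an infinite regular cardinal, then there is a map $c\colon[\kappa]^2\to2$ such that, for all unbounded $A,B\subset\kappa$ and each $i<2$, there are $\alpha\in A$ and $\beta\in B$ with $\alpha<\beta$ and $c(\{\alpha,\beta\})=i$.}

\begin{statement}\label{nonsep}
Let $U$ be a scale whose density $\kappa$ is the successor of an infinite regular cardinal. If $f$ is a witness for $\UU$ and $V$ is adapted to $(U,f)$, then $d(V)>\kappa$.
\end{statement}

\begin{proof}
Assume that $d(V)\le\kappa$. Let $S\in\UU(V)$ consist of numbers of one parity. Choose an open $X\in\NN$ which is covered by at most $\kappa$ translates of each $V_n$ and satisfies
\[
\theta_V(2X)\subset S\cup\{\infty\},\qquad\theta(2X)\subset R\cup\{\infty\}.
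\]
If $a,b,a+b\in2X$, then \eqref{tri} improves to $\theta_V(a+b)\ge\min\{\theta_V(a),\theta_V(b)\}$, and likewise for $\theta$. Therefore $x+x'\in V_n$ and $x+x'\in U_n$ define equivalence relations on $X$. Moreover, for $x,y,x+y\in X$, the $V_n$-class of $x+y$ is determined by the $V_n$-classes of $x$ and $y$.

A translate of $V_{n+1}$ meets at most one $V_n$-class. So there are maps $\iota_n\colon X\to\kappa$ whose nonempty fibers are the $V_n$-classes. Let $C$ be the set of $\gamma<\kappa$ such that $\iota_n(x),\iota_n(y)<\gamma$ implies $\iota_n(x+y)<\gamma$ for all $n$ and all $x,y\in X$ with $x+y\in X$. This is the set of closure points of countably many partial binary operations on $\kappa$, so it is unbounded. Put
\[
r_n(x)=\min\{\gamma\in C:\gamma>\iota_n(x)\}.
\]
The function $r_n$ is constant on $V_n$-classes and unbounded on any set meeting $\kappa$ of them. For $x,y,x+y\in X$ we have $r_n(x+y)\le\max\{r_n(x),r_n(y)\}$, and hence
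\begin{equation}\label{rank}
r_n(x)<r_n(y)\quad\Longrightarrow\quad r_n(x+y)=r_n(y).
\end{equation}

We claim that \emph{for each $W\in\NN$ there is a number $l(W)$ such that every $W\cap U_N$ contains $\kappa$ points whose pairwise sums lie outside $V_{l(W)}$.} Let $B$ be the set of $m$ for which $W\cap U_m$ contains $\kappa$ points whose pairwise sums lie in $\theta^{-1}(m)$. It suffices to show that $B\in\UU$, for then we can take $l(W)=l+1$ with any $l\in B^f$.

Given $A\in\UU$, choose $W'\in\NN$ with $W'\subset X$ and $2W'\subset W\cap\theta^{-1}(A\cup\{\infty\})$. Since $d(U)=\kappa$ is regular and uncountable, there is a least $m$ such that $W'$ meets at least $\kappa$ of the $U_{m+1}$-classes. It meets fewer than $\kappa$ of the $U_m$-classes. Hence there is a $Y\subset W'$ of size $\kappa$ with $\theta(y+y')=m$ for distinct $y,y'\in Y$. Then $m\in A$, and the translate of $Y$ by one of its points shows that $m\in B$. Thus $B$ meets every member of $\UU$, and the claim follows.

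Let $c$ be the coloring quoted above. For $i<2$, let $E_i$ consist of the $x\in X$ such that $N=\theta(x)$ is finite, $r_{f(N)}(x)<r_N(x)$, and $c(\{r_{f(N)}(x),r_N(x)\})=i$. These sets are open and disjoint. We show that both meet any given $O\in\NN$.

Take $W\in\NN$ with $3W\subset O\cap X$. Choose $T\ge l(W)$ in $(\theta(W)\cap\omega)^f$, and then $y_0\in W$ such that $N=\theta(y_0)$ satisfies $f(N)=T$ and $N\ge l(W\cap V_T)$. By the claim, $y\mapsto r_T(y_0+y)$ is unbounded on $Y=W\cap U_{N+3}$, and $r_N$ is unbounded on $Z=W\cap V_T\cap U_{N+3}$. Recursively choose $a_\xi\in y_0+Y$ and $z_\xi\in Z$ for $\xi<\kappa$ so that the ordinals $\alpha_\xi=r_T(a_\xi)$ and $\beta_\xi=r_N(z_\xi)$ satisfy
\[
\sup_{\eta<\xi}\beta_\eta<\alpha_\xi<\beta_\xi,\qquad r_N(a_\xi)<\beta_\xi.
\]
Given $i<2$, there are $\alpha_\xi<\beta_\eta$ with $c(\{\alpha_\xi,\beta_\eta\})=i$. Necessarily $\xi\le\eta$. The point $x=a_\xi+z_\eta\in O\cap X$ has $\theta(x)=N$ by \eqref{same}, $r_T(x)=\alpha_\xi$ because $z_\eta\in V_T$, and $r_N(x)=\beta_\eta$ by \eqref{rank}. So $x\in E_i$, and we have a contradiction.
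\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Suppose that there is a nondiscrete extremally disconnected topological group $G$ satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $G$ is $\aleph_k$-narrow for some $k<\omega$;
\item[(b)] $G$ has a countable nonclosed subset;
\item[(c)] the topology of $G$ is linear, and there is no measurable cardinal $\le|G|$.
\end{enumerate}
Then there is a $P$-point.
\end{theorem}

\begin{proof}
Suppose that there are no $P$-points, so that every free ultrafilter on $\omega$ has a witness. Conditions (a) and (c) pass to open subgroups. In these cases we may therefore assume that $G$ is Boolean, and $G$ has a scale by Lemma~\ref{exist}.

(a) All scales have density at most $\aleph_k$. Take one of the largest density. Statement~\ref{sep} or Statement~\ref{nonsep} gives a scale of larger density, a contradiction.

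(b) The given set and a point of its closure outside it generate a countable nondiscrete subgroup. This subgroup is extremally disconnected (see \cite[Remark~1]{SipF}), so (a) applies to it.

(c) By Statement~\ref{sep}, there is a scale $V$ consisting of subgroups with $d(V)>\omega$. This is ruled out by an argument of Sipacheva \cite[Lemma~2]{SipL}, which we recall. Fix a basis in each $V_n/V_{n+1}$. For $x\in V_n\setminus V_{n+1}$, let $\ell(x)$ be the number of basis vectors in the expansion of $x+V_{n+1}$. The parity of $\lfloor\log_2\ell(x)\rfloor$ is locally constant, so it is constant on $H\setminus\bigcap_nV_n$ for some open subgroup $H$. If the image of $H\cap V_n$ in $V_n/V_{n+1}$ were uncountable, the $\Delta$-system lemma would give $x_1,\dots,x_4\in H\cap V_n$ with $\ell(x_1+x_2+x_3+x_4)=2\ell(x_1+x_2)$, which is impossible. Thus every $H/(H\cap V_n)$ is countable, and $d(V)=\omega$.
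\end{proof}

\section{$P$-points from countable groups}

Statement~\ref{sep} uses two witnesses, so it produces only an image of $\UU(U)$ which is a $P$-point. For countable groups we can do better.

\begin{theorem}\label{countable}
If $G$ is countable and $U$ is a scale with $\bigcap_nU_n=\{0\}$, then $\UU(U)$ is a $P$-point.
\end{theorem}

Throughout this section, $G$ and $U$ are as in the theorem. We assume that $f$ is a witness for $\UU$ and fix a scale $V$ adapted to $(U,f)$. The first lemma represents the elements of $G$ by finite sets. It is a version, for two scales at once, of Zelenyuk's local homomorphisms (see \cite{Zel11}).

\begin{lemma}\label{words}
There are maps $s\colon G\to[\omega]^{<\omega}$ and $\phi\colon\omega\to\omega$ such that $s(x)=\varnothing$ exactly when $x=0$, and
\begin{enumerate}
\item[(i)] for all $x\in G$ and $K\in\omega$, there is a $t$ such that $s(y)\cap[0,K]=\varnothing$ and $s(x+y)=s(x)\cup s(y)$ for all $y\in U_t$;
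\item[(ii)] if $x\in V_{n+1}$, then $\phi(i)\ge n$ for all $i\in s(x)$;
\item[(iii)] if $\theta(x)\in R$, then $\phi(\min s(x))\le f(\theta(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be the group topology with neighborhood base $(U_n)$ at $0$. It is metrizable, and it is zero-dimensional because $G$ is countable. Let $Z_n=\bigcap_t(V_n+U_t)$ be the $\sigma$-closure of $V_n$. Then $Z_0=G$, $2Z_{n+1}\subset Z_n$, and $Z_{n+1}\subset U_n$, so $\bigcap_nZ_n=\{0\}$.

We construct nonzero points $g_i$ and $\sigma$-clopen neighborhoods $O_i$ of $0$ such that
\begin{enumerate}
\item[(1)] $O_i\subset U_{\theta(g_i)+4}$, and the \emph{cells} $g_i+O_i$ are pairwise disjoint;
\item[(2)] $O_i\cap(g_j+O_j)=\varnothing$ for $j\le i$;
\item[(3)] if $b\in\langle g_0,\dots,g_i\rangle$ and $b+O_i$ meets $Z_n$, then $b\in Z_n$.
\end{enumerate}
To \emph{reduce} a point means to add $g_i$ to it if it lies in $g_i+O_i$, and to repeat this operation as long as possible. By (2), the indices used strictly increase, and $0$ lies in no cell.

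Enumerate $G$ in type $\omega$. At stage $i$, reduction by the finitely many available cells always terminates, and only finitely many points reduce to $0$. Take the first point which does not, and let $g_i$ be the result of its reduction. Then $g_i$ lies in none of the earlier cells. Conditions (1)--(3) hold for any small enough $O_i$. Indeed, (3) only requires that, for each of finitely many $b\ne0$, the set $b+O_i$ miss the first $Z_n$ not containing $b$. After this stage the chosen point reduces to $0$. Hence in the end every point does.

Let $s(x)$ be the set of indices used in reducing $x$, and let $\phi(i)=\max\{n:g_i\in Z_n\}$. The cells are $\sigma$-clopen. So, if $y$ is close enough to $0$ in $\sigma$, then $y$ misses the cells with indices $\le K$, and the reduction of $x+y$ follows that of $x$ until it reaches $y$. This proves (i).

Let $s(x)=\{i_1<\dots<i_q\}$, $b_0=0$, and $b_r=g_{i_1}+\dots+g_{i_r}$. Then $x\in b_r+O_{i_r}$ for $r\ge1$. If $x\in V_{n+1}$, then all $b_r$ lie in $Z_{n+1}$ by (3), so $g_{i_r}=b_{r-1}+b_r\in Z_n$. This proves (ii).

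Finally, let $\theta(x)=m\in R$ and $i=\min s(x)$. By (1), $m\le\theta(g_i)+1$, so $x\in g_i+U_{m+3}$. If $g_i\in Z_{f(m)+1}$, then $x\in V_{f(m)+1}+U_{m+2}$, contrary to Lemma~\ref{escape}(i). This proves (iii).
\end{proof}

We shall color finite sets by the parity of a sum over pairs of consecutive elements. Colorings of this kind were used by Blass and Hindman \cite{BH} for union ultrafilters. Our summands come from a descending walk. We were led to look for such a walk by Zelenyuk's theorem \cite{Zel22} that increasing sequences of principal left ideals of $\beta\mathbb Z$ are finite.

Below, $a,b,d$ are nonempty finite subsets of $\omega$, and $a<b$ means $\max a<\min b$. Put $\mu(a)=\min\phi(a)$ and
\[
\psi_a(c)=\min\bigl(\{c-1\}\cup\{\phi(i):i\in a,\ i\ge c\}\bigr)\qquad(c\ge1).
\]
The \emph{walk} of $a$ starts at $\max a+1$ and applies $\psi_a$ until it reaches $0$. Let $C(a)$ consist of the points of the walk and all integers greater than $\max a$. Put
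\[
c_n(a)=|C(a)\cap[0,n)|,\qquad\Phi(a)=\sum c_{\phi(i')}(a\cap[0,i]),
\]
where the sum is over all pairs $i<i'$ of consecutive elements of $a$.

\begin{lemma}\label{walk}
\begin{enumerate}
\item[(i)] If $\mu(a)\le\min a$, then $C(a)\cap[0,\min a]$ consists of $[0,\mu(a)]$ and at most one more point.
\item[(ii)] Let $a<b$ and $e=\max(C(b)\cap[0,\max a])$. If $\mu(a\cup b)<e\le\min a$, then $C(a\cup b)\cap[0,\max a]=[0,\mu(a\cup b)]\cup\{e\}$.
\item[(iii)] If $a<b<d$ and $n=\phi(\min d)\le\mu(b)$, then
\[
\Phi(a\cup b\cup d)-\Phi(a\cup d)=\Phi(a\cup b)-\Phi(a)+c_n(a\cup b)-c_n(a).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\psi_a(c)\ge\mu(a)$ for $c>\mu(a)$, with equality if also $c\le\min a$. For $1\le c\le\mu(a)$ we have $\psi_a(c)=c-1$.

(ii) The functions $\psi_{a\cup b}$ and $\psi_b$ agree above $\max a$, so both walks enter $[0,\max a]$ at $e$. The walk of $a\cup b$ then moves to $\mu(a\cup b)$ and descends by unit steps.

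(iii) Let $d'$ be a nonempty initial segment of $d$. Any interval $[c,\infty)$ meeting $b$ contains $\min d$, so $\psi_{a\cup b\cup d'}=\psi_{a\cup d'}$. Thus the pairs inside $d$ contribute equally to the two sums on the left. The remaining pairs give the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{countable}]
Let $a^*$ be the initial segment of $a$ ending at the last $i\in a$ with $\phi(i)=\mu(a)$. By Lemma~\ref{words}(i),(ii), the map $x\mapsto s(x)^*$ is locally constant on $G\setminus\{0\}$ in the original topology. It remains to show that $\Phi(s(x)^*)$ takes values of both parities on $O\setminus\{0\}$ for every $O\in\NN$.

Choose $W\in\NN$ with $5W\subset O$. Given $K\in\omega$, the witness $f$ is constant on an infinite subset of $\theta(W\cap V_{K+1})\cap\omega$. So there are nonzero $y_q\in W\cap V_{K+1}$, $q\in\omega$, with $\theta(y_q)\to\infty$ and $f(\theta(y_q))$ constant. By Lemma~\ref{words}, $\min s(y_q)\to\infty$ and
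\[
K\le\mu(s(y_q))\le\phi(\min s(y_q))\le f(\theta(y_q)).
\]
Passing to a subsequence, we may assume that $\mu(s(y_q))=\mu$ and $\phi(\min s(y_q))=n$ are constant and that $C(s(y_q))$ converges. By Lemma~\ref{walk}(i), the limit is $[0,\mu]\cup\{e\}$ for some $e\ge\mu$.

Since $K$ was arbitrary, there are five such sequences whose parameters $(\mu_r,n_r,e_r)$, $r\le4$, satisfy $\max\{n_r,e_r\}<\mu_{r+1}$ for $r<4$. Pick a term $x_r$ of the $r$th sequence, making the choices in the order $x_1,x_2,x_4,x_3,x_0$, and write $s_r=s(x_r)$. Going far enough along each sequence, we ensure that $s$ takes any sum of distinct $x_r$ to the union of the corresponding $s_r$, and that
\begin{gather*}
e_4<\min s_1,\qquad s_1<s_2<s_4<s_3<s_0,\\
C(s_2)\cap[0,\max s_1]=[0,\mu_2]\cup\{e_2\},\qquad
C(s_4)\cap[0,\max s_2]=[0,\mu_4]\cup\{e_4\}.
\end{gather*}
Put $a=s_1\cup s_2$ and $b=s_4$. Lemma~\ref{walk}(ii) gives
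\[
C(a)\cap[0,e_4]=[0,\mu_1]\cup\{e_2\},\qquad
C(a\cup b)\cap[0,e_4]=[0,\mu_1]\cup\{e_4\}.
\]
As $n_0<\mu_1<e_2<n_3<e_4$, the difference $c_n(a\cup b)-c_n(a)$ equals $0$ for $n=n_0$ and $-1$ for $n=n_3$. Apply Lemma~\ref{walk}(iii) to $d=s_0^*$ and to $d'=s_3\cup s_0^*$ and subtract:
\[
\Phi(a\cup b\cup d)-\Phi(a\cup d)-\Phi(a\cup b\cup d')+\Phi(a\cup d')=1.
\]
So these four values are not all of the same parity. Since $\mu_0$ is less than the other $\mu_r$, the four arguments are the sets $s(x)^*$ for the points
\[
x=x_1+x_2+\varepsilon x_4+\delta x_3+x_0\in O\setminus\{0\},\qquad\varepsilon,\delta\in\{0,1\}.
\]
This contradicts extremal disconnectedness. Hence $\UU$ has no witness.
\end{proof}

\section{A group with nonrapid neighborhood filter}

A filter on $\omega$ is \emph{rapid} if the increasing enumerations of its members form a dominating family; the notion transfers to any countably infinite set. Given finite sets $T_n$, a rapid filter has a member $F$ with $|F\cap T_n|\le n$ for all $n$ (see \cite{Miller}).

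Our construction modifies that of Sirota and Louveau \cite{Sirota,Louveau}, with finite subgroups in place of single generators. It uses the finite unions theorem (see \cite{GR}): \emph{for all positive integers $d$ and $r$, there is a $\rho(d,r)\ge d$ such that any $r$-coloring of a Boolean group of dimension at least $\rho(d,r)$ is constant on the nonzero elements of some $d$-dimensional subgroup.}

Define finite Boolean groups $F_n$ recursively. Put $G_n=\bigoplus_{k<n}F_k$ and
\[
d_n(0)=n+1,\qquad d_n(i+1)=\rho\bigl(d_n(i),2^{|G_n|}\bigr),\qquad\dim F_n=d_n(n).
\]
Let $G=\bigoplus_nF_n$. A sequence $L=(L_n)$ of subgroups $L_n\subset F_n$ is \emph{large} if, for each $i$, we have $\dim L_n\ge d_n(i)$ for infinitely many $n$. For example, $(F_n)$ is large. Write $L'\le L$ if $L_n'\subset L_n$ for all but finitely many $n$. We say that $L$ \emph{decides} $S\subset G$ if there is an $S'\subset G$ for which the condition
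\begin{equation}\label{dec}
x+y\in S\iff x\in S'\qquad\text{for all }y\in L_n\setminus\{0\}
\end{equation}
holds in both of the following cases: $x\in G$ is arbitrary and $n$ is large enough (depending on $x$); $n$ is arbitrary and $x\in\bigoplus_{k<n}L_k$.

\begin{lemma}\label{large}
\begin{enumerate}
\item[(i)] Any large sequences $L^0\ge L^1\ge\cdots$ have a large lower bound.
\item[(ii)] For every large $L$ and every $S\subset G$, some large $L'\le L$ decides $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $n_0<n_1<\cdots$ so that $\dim L^i_{n_i}\ge d_{n_i}(i)$ and $L^i_{n_i}\subset L^j_{n_i}$ for $j<i$. Take $L^i_{n_i}$ at the place $n_i$ and $\{0\}$ elsewhere.

(ii) Choose $n_0<n_1<\cdots$ with $\dim L_{n_i}\ge d_{n_i}(i+1)$. Color $y\in L_{n_i}$ by the set $\{x\in G_{n_i}:x+y\in S\}$. There is a subgroup $K_i\subset L_{n_i}$ of dimension $d_{n_i}(i)$ whose nonzero elements have a single color $S_i$. Along some infinite $I\subset\omega$, the sets $S_i$ converge to a set $S'$. Thin out $I$ so that each $S_i$, $i\in I$, agrees with $S'$ at $0$ and on $G_{n_j+1}$ for all $j\in I$ below $i$. Put $L'_{n_i}=K_i$ for $i\in I$ and $L'_n=\{0\}$ for all other $n$. Then $L'$ is large, and \eqref{dec} holds for it in both cases.
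\end{proof}

\begin{theorem}\label{example}
Under CH, there is a countable nondiscrete extremally disconnected Boolean group with linear topology whose filter of neighborhoods of $0$ is not rapid. It has a scale $U$ with trivial intersection for which $\UU(U)$ is not rapid.
\end{theorem}

\begin{proof}
By CH and Lemma~\ref{large}, there is a decreasing sequence $(L^\alpha)_{\alpha<\omega_1}$ of large sequences such that every subset of $G$ is decided by some $L^\alpha$. The subgroups $\bigoplus_{n\ge k}L_n^\alpha$, where $\alpha<\omega_1$ and $k\in\omega$, form a base at $0$ of a nondiscrete Hausdorff group topology. The sets $\bigcup_{n\ge k}L^\alpha_n\setminus\{0\}$ generate a filter $\mathscr P$ converging to $0$. For $S\subset G$, put
\[
S^+=\{x\in G:x+S\in\mathscr P\}.
\]
This operation is monotone, and $\operatorname{int}S\subset S^+\subset\overline S$. If $L^\alpha$ decides $S$, then the first case of \eqref{dec} shows that $S'=S^+$.

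Let $O$ be open with $0\in\overline O$, and let $S$ be the least set such that $O\subset S$ and $S^+\subset S$. The sets $\overline O$ and $S^+$ also have these two properties, so $S^+=S\subset\overline O$. Choose $L^\alpha$ deciding $S$, and put $H=\bigoplus_nL^\alpha_n$. By the second case of \eqref{dec} and induction on the number of nonzero coordinates, a point of $H$ belongs to $S$ if and only if $0$ does. The open subgroup $H$ meets $O$, so $H\subset S\subset\overline O$. By translation, the closure of every open set is open.

Every neighborhood of $0$ contains, for some $n$, a subgroup of $F_n$ of dimension $n+1$. Hence the neighborhood filter is not rapid. List bases of $F_0,F_1,\dots$ consecutively as $b_0,b_1,\dots$, and put $U_m=\langle b_i:i\ge m\rangle$. This is a scale with trivial intersection. On the nonzero elements of an $(n+1)$-dimensional subgroup of $F_n$, the function $\theta_U$ takes $n+1$ values, all in the finite set $\{i:b_i\in F_n\}$. So $\UU(U)$ is not rapid either.
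\end{proof}

\section{Answers and questions}

We first answer Problems 4.8(b) and 4.9(b) of \cite{RS}.

\begin{corollary}
For every countable nondiscrete extremally disconnected group $G$, there is a map $G\to\omega$ taking all free ultrafilters converging to the identity to one and the same $P$-point.
\end{corollary}

\begin{proof}
An open Boolean subgroup of $G$ is countable and nondiscrete, so it has a scale $U$ with trivial intersection. Take any map which agrees with $\theta_U$ on the nonzero elements of this subgroup, and apply Theorem~\ref{countable}.
\end{proof}

Chodounsk\'y and Guzm\'an \cite{CG} showed that there are no $P$-points in the Silver model, and that the absence of $P$-points is compatible with arbitrarily large continuum. The Silver model satisfies $\mathfrak d=\aleph_1$ and therefore has rapid ultrafilters. Theorem~\ref{main} now gives the following.

\begin{corollary}
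If there are no $P$-points, then every extremally disconnected group which is Lindel\"of or has cellularity less than $\aleph_\omega$ is discrete, and countable subsets of arbitrary extremally disconnected groups are closed. This conclusion is consistent with the existence of rapid ultrafilters, and also with arbitrarily large continuum. In particular, the converse of the main theorem of \cite{RS} is not provable in ZFC.
\end{corollary}

The group which Sipacheva \cite{SipM} constructs from a measurable cardinal has linear topology. Combining it with Theorem~\ref{main}(c), we obtain an equivalence.

\begin{corollary}
If there are no $P$-points, then a nondiscrete extremally disconnected group with linear topology exists if and only if there is a measurable cardinal.
\end{corollary}

Problem 4.7 of \cite{RS} asks whether the neighborhood filter of a countable nondiscrete extremally disconnected group must be rapid. This holds vacuously when there are no such groups, and it fails under CH by Theorem~\ref{example}. So the assertion is independent of ZFC.

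Our proof of Theorem~\ref{main}(a) raises the density of a scale step by step, and it gives no information about scales of density $\aleph_\omega$. It therefore does not settle the following question.

\begin{problem}\label{open}
Does the existence of an arbitrary nondiscrete extremally disconnected group imply that there is a $P$-point or a measurable cardinal?
\end{problem}

\begin{problem}
Does Theorem~\ref{countable} hold for all $\aleph_0$-narrow groups?
\end{problem}

\begin{problem}
Does the existence of a countable nondiscrete extremally disconnected group imply that there is a rapid $P$-point?
\end{problem}

\end{document}
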